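\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[capitalize]{cleveref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\iprod}[1]{\langle#1\rangle}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sB}{\mathsf{b}}
\newcommand{\sC}{\mathsf{c}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Us}{U^\sharp}

\begin{document}
\title{Full-Order Post-Processing for Discontinuous Galerkin and Runge--Kutta
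Time Stepping of Parabolic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Discontinuous Galerkin (DG) and Runge--Kutta methods of high order generally
fail to reach their classical order~$p$ on parabolic problems, unless the data
obey artificial conditions at the spatial boundary. We show that the missing
accuracy can be recovered from the computed solution. For a constant step
size~$k$, a fixed linear combination of the stage values from the last $p$~steps
has an error of order~$k^p$, both at the nodes and between them. The method is
not modified, the weights do not depend on the equation, and no further systems
are solved. For linear, self-adjoint problems the result holds for every
strongly $A_0$-stable Runge--Kutta method with an invertible matrix, even with
non-smooth initial data. For the DG, Radau and Lobatto~IIIC methods it also holds
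for nonlinear problems, including quasilinear diffusion and the Navier--Stokes
equations. In particular, DG time stepping with polynomials of degree~$r-1$
yields order~$2r-1$, because its error up to that order is a slowly modulated
oscillation with mean zero. If the steps vary irregularly, then a wider average
attains any order less than~$p$.
\end{abstract}

\noindent\textbf{Keywords:} Order reduction, Superconvergence, Post-processing,
Radau methods, Simplifying assumptions

\noindent\textbf{MSC Classification:} 65J08, 65M15, 65L06

\section{Introduction}

Let $u$ solve an abstract parabolic problem
\begin{equation}\label{eq: IVP}
u'(t)+F(t,u(t))=0\quad\text{for $0<t\le T$,}\quad\text{with $u(0)=u_0$.}
\end{equation}
Here, $\HH\subseteq\LL\subseteq\HH^*$ are real, separable Hilbert spaces with
continuous and dense imbeddings, and $F(t,\cdot)$ takes values in~$\HH^*$. The
basic example is the linear equation
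\begin{equation}\label{eq: linear}
u'(t)+Au(t)=f(t),
\end{equation}
where $A$ is self-adjoint and strictly positive-definite, such as the negative
Laplacian on~$\LL=L_2(\Omega)$ with Dirichlet boundary conditions.

Write $U$ for the discontinuous Galerkin (DG) solution that uses polynomials of
degree at most~$r-1$ in time, with step size~$k$. For~\eqref{eq: linear}, McLean
and Mustapha~\cite{McLeanMustapha2023} identified the leading term of~$U-u$ as a
multiple of the right Radau polynomial on each step. They deduced that the
reconstruction of Makridakis and Nochetto~\cite{MakridakisNochetto2006} improves
the order from~$r$ to~$r+1$. The much higher order~$2r-1$ has long been known at
the nodes~\cite{ErikssonEtAl1985}, but under the hypothesis
$A^{r-1/2}u^{(r)}\in L_2((0,T);\LL)$~\cite[Theorem~12.3]{Thomee2006}. For the
heat equation, this hypothesis imposes boundary conditions on time derivatives
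of~$f$. In an experiment where such conditions are violated and~$r=3$, the
observed nodal rate falls to~$4.31$ instead of
approaching~$5$~\cite[Table~3]{McLeanMustapha2023}.

This loss is known as \emph{order reduction}, and it affects Runge--Kutta methods
in general~\cite{BrennerEtAl1982,SanzSernaEtAl1987}. If a method has classical
order~$p$ and stage order~$q$, then its order in~$L_2(\Omega)$ for the heat
equation with homogeneous Dirichlet conditions is typically only about
$\min(p,q+\tfrac94)$~\cite{OstermannRoche1992,LubichOstermann1993}. Similar
limits apply to quasilinear problems~\cite{LubichOstermann1995}.

We show that order reduction can be removed after the computation is finished.
Let $\sa$ and~$\sB$ denote the matrix and the weights of the method, and let
$\mathcal{Y}(t)$ be the polynomial that interpolates the vectors of stage values
from the last $p$~steps. We put
\begin{equation}\label{eq: intro filter}
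\Us(t)=\sum_{j=0}^{p-1}k^j\,\sB\,\sa^j\,\mathcal{Y}^{(j)}(t),
\end{equation}
and prove that, at positive times,
\begin{equation}\label{eq: main}
\Us(t)-u(t)=O(k^p).
\end{equation}
\cref{sec: methods} describes DG and Runge--Kutta methods in a common notation,
with $p=2r-1$ for the former, and \cref{sec: post} derives the algebraic
properties of~\eqref{eq: intro filter}. We then establish~\eqref{eq: main} in two
settings.

\cref{thm: linear} treats the linear problem~\eqref{eq: linear}. It applies to
every strongly $A_0$-stable method with an invertible matrix, including
diagonally implicit methods of stage order one. It needs only $u_0\in\LL$ and
smoothness of~$f$ in time.

\cref{thm: nonlinear} treats the nonlinear problem~\eqref{eq: IVP}. It applies
to the DG, Radau~IA, Radau~IIA and Lobatto~IIIC methods, and needs only
smoothness of~$u$ in time with values in~$\HH$. For DG and Radau~IIA, a
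singularity at~$t=0$ is allowed if the initial steps are graded. The proof rests
on a description of the error profile to the full order~$p$
(\cref{thm: profile}). It uses the simplifying assumptions from which
Butcher~\cite{Butcher1964} derived the classical orders of the Radau and Lobatto
methods for non-stiff ODEs. \cref{sec: consequences} turns to irregular steps,
error estimation and examples.

Most earlier remedies for order reduction change the time stepping. One can
modify the boundary values of the
stages~\cite{AlonsoMallo2002,CalvoPalencia2002}, change the treatment of the
source term~\cite{ArranzSimonPalencia2025}, or design methods that satisfy extra
order conditions for linear~\cite{BiswasEtAl2023} or
semilinear~\cite{RobertsEtAl2025} problems. For an unmodified method, Lubich and
Ostermann~\cite{LubichOstermann1995b} proved the classical order in the interior
of the spatial domain. Interpolating the nodal values, as Mustapha and
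McLean~\cite{MustaphaMcLean2013} did for a fractional-order problem, passes on
whatever order those values have. We know of no earlier result that recovers the
classical order up to the boundary from the output of an unmodified method of
arbitrary order.

Several of our ideas have precedents. Raising the order by a local average goes
back to Bramble and Schatz~\cite{BrambleSchatz1977}, and Cockburn et
al.~\cite{CockburnEtAl2003} applied it to DG methods in space. Stage values from
neighbouring steps were combined by Aubry and Chartier~\cite{AubryChartier1998}
for differential-algebraic equations of index~2, and by Chan and
Gorgey~\cite{ChanGorgey2013} for Gauss methods applied to stiff ODEs. Rosales et
al.~\cite{RosalesEtAl2024} split the stage error for a linear problem into one
regular mode and several boundary layer modes. In their terms,
\eqref{eq: intro filter} approximates a projection onto the regular mode.

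The exact order~$p$ is proved only where the steps have been constant for some
time; for irregular steps we lose an arbitrarily small power of~$k$. Our
nonlinear theorem does not cover Gauss methods, or high-order methods of low
stage order. We do not discretize in space, and we report no numerical
experiments.

\section{Discontinuous Galerkin and Runge--Kutta time stepping}
\label{sec: methods}

Given time levels $0=t_0<t_1<\cdots<t_N=T$, let $k_n=t_n-t_{n-1}$ and
$I_n=(t_{n-1},t_n]$. We denote the norms in $\HH$, $\LL$ and~$\HH^*$ by
$\|\cdot\|_1$, $\|\cdot\|=\|\cdot\|_0$ and~$\|\cdot\|_{-1}$. The inner product
in~$\LL$ and the duality pairing are both written~$\iprod{\cdot,\cdot}$.

A \emph{stage function} is a scalar- or vector-valued function on an index
set~$\Sigma$. Products of stage functions are taken pointwise, and a single vector
is regarded as a constant stage function. A method consists of a stage
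function~$\sC:\Sigma\to[0,1]$, a linear functional~$\sB$ and a linear
operator~$\sa$. Starting from $y^0=u_0$, it computes
\begin{equation}\label{eq: scheme}
Y^n=y^{n-1}+k_n\sa\dot Y^n,\qquad y^n=y^{n-1}+k_n\sB\dot Y^n,\qquad
\dot Y^n=-F(t_{n-1}+\sC k_n,Y^n).
\end{equation}
We consider two cases.

For an $s$-stage \emph{Runge--Kutta method}, $\Sigma=\{1,\ldots,s\}$ and $\sa$,
$\sB$, $\sC$ form the Butcher tableau. We always assume that the matrix~$\sa$ is
invertible, and we put $\cS=\mathbb{R}^s$ and $\Pi=I$.

For the \emph{DG method}, $\Sigma=(0,1)$, $\sC(\tau)=\tau$ and
$\sB v=\int_0^1v\,\ud\tau$. Let $\cS$ be the space of polynomials of degree at
most~$r-1$, and let $\Pi$ be the orthogonal projector onto~$\cS$. We define
$X=\sa v\in\cS$ by
\begin{equation}\label{eq: DG a}
X(0)\chi(0)+\int_0^1X'\chi\,\ud\tau=\int_0^1v\chi\,\ud\tau
\quad\text{for all $\chi\in\cS$.}
\end{equation}
This system is uniquely solvable: if $v=0$, then $\chi=X$ gives $X(0)=0$ and
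$\chi=X'$ gives $X'=0$. With these choices, \eqref{eq: scheme} is the usual DG
scheme, with $Y^n(\tau)=U(t_{n-1}+\tau k_n)$ and $y^n=U(t_n^-)$. The
interpretation as a Runge--Kutta method with a continuum of stages is
known~\cite{TangSun2012}.

In both cases $\sa=\sa\Pi$ and $\sB=\sB\Pi$, and $\sa$ maps the
finite-dimensional space~$\cS$ bijectively onto itself. All inverses below are
taken on~$\cS$. The stability function is
\[
R(z)=1+z\sB(I-z\sa)^{-1}1,\quad\text{with}\quad R(\infty)=1-\sB\sa^{-1}1.
\]

For the linear problem we will require the order conditions
\begin{equation}\label{eq: order}
\sB\,\sa^j\sC^l=\frac{l!}{(j+l+1)!}\quad\text{for $j$, $l\ge0$ with $j+l\le p-1$.}
\end{equation}
Every Runge--Kutta method of classical order~$p$ satisfies them, and they imply
$R(z)=e^z+O(z^{p+1})$. We will also require strong $A_0$-stability:
\begin{equation}\label{eq: A0}
\text{$I+\mu\sa$ is invertible for $\mu\ge0$,}\quad\text{and}\quad
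\text{$|R(-\mu)|<1$ for $0<\mu\le\infty$.}
\end{equation}

For the nonlinear problem we will use Butcher's simplifying assumptions,
\begin{align*}
B(p):&\quad\sB\,\sC^{l-1}=1/l&&\text{for $1\le l\le p$,}\\
C(q):&\quad\sa\,\sC^{l-1}=\sC^l/l&&\text{for $1\le l\le q$,}\\
D(m):&\quad\sB(\sC^{l-1}\sa v)=\sB\bigl((1-\sC^l)v\bigr)/l
    &&\text{for $1\le l\le m$ and all $v$,}
\end{align*}
together with algebraic stability in the form
\begin{equation}\label{eq: alg stable}
\text{$\sB$ has positive weights,}\qquad
2\sB(v\,\sa v)\ge(\sB v)^2\quad\text{for all $v$,}\qquad R(\infty)=0.
\end{equation}

\begin{lemma}\label{lem: BCD}
If $D(m)$ holds, then
\begin{equation}\label{eq: baj}
\sB\,\sa^jv=\sB\bigl((1-\sC)^jv\bigr)/j!\quad\text{for $0\le j\le m$.}
\end{equation}
If $B(p)$, $C(q)$ and $D(m)$ hold with $p=q+m+1$, then so does~\eqref{eq: order}.
Also, \eqref{eq: alg stable} implies~\eqref{eq: A0}.
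\end{lemma}
\begin{proof}
The condition~$D(m)$ says that $\sB(g(\sC)\sa v)=\sB(v\int_{\sC}^1g)$ for every
polynomial~$g$ of degree less than~$m$, so \eqref{eq: baj} follows by induction.
For $j\le m$, we obtain \eqref{eq: order} from~\eqref{eq: baj}, $B(p)$ and the
beta integral. For $j>m$ we have $l+j-m\le q$, so $C(q)$ gives
$\sa^{j-m}\sC^l=l!\,\sC^{l+j-m}/(l+j-m)!$, and we are back in the case~$j=m$.

Now assume~\eqref{eq: alg stable}. Since $\sB(v\,\sa v)\ge0$, the operator
$I+\mu\sa$ is injective. The function $Y=(I+\mu\sa)^{-1}1$ is not zero, and
\[
R(-\mu)^2=(1-\mu\sB Y)^2
    =1-2\mu\sB\bigl(Y(Y+\mu\sa Y)\bigr)+\mu^2(\sB Y)^2\le1-2\mu\sB(Y^2)<1
\]
for $0<\mu<\infty$.
\end{proof}

\begin{lemma}\label{lem: DG}
The DG method satisfies \eqref{eq: alg stable}, $B(2r-1)$, $C(r-1)$
and~$D(r-1)$.
\end{lemma}
\begin{proof}
The choice $\chi=1$ in~\eqref{eq: DG a} gives $\sB v=X(1)$. Hence
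$\sB\sa^{-1}1=1$, that is, $R(\infty)=0$. The choice $\chi=X$ gives
$2\sB(vX)=X(0)^2+X(1)^2\ge(\sB v)^2$. Let $1\le l\le r-1$. If $v=\tau^{l-1}$, then
$X=\tau^l/l$ solves~\eqref{eq: DG a}, which proves~$C(r-1)$. Taking
$\chi=(1-\tau^l)/l$ and integrating by parts proves~$D(r-1)$. Finally, $B(p)$
holds for every~$p$ because $\sB$ is the exact integral.
\end{proof}

The Radau and Lobatto~IIIC methods also have invertible matrices and
satisfy~\eqref{eq: alg stable}~\cite[Sections IV.5, IV.12
and~IV.14]{HairerWanner1996}. For $r\ge2$ and $s\ge2$, the simplifying assumptions
hold with the following values, and in each row $p=q+m+1$ and~$m\le q$.
\begin{center}
\begin{tabular}{l|ccc}
Method&$p$&$q$&$m$\\
\hline
DG&$2r-1$&$r-1$&$r-1$\\
Radau IA&$2s-1$&$s-1$&$s-1$\\
Radau IIA&$2s-1$&$s$&$s-2$\\
Lobatto IIIC&$2s-2$&$s-1$&$s-2$
\end{tabular}
\end{center}

\section{The post-processed solution}\label{sec: post}

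In this section the steps have a constant length~$k$, and the method
satisfies~\eqref{eq: order}. If $v(t)$ is a stage function that depends smoothly
on~$t$, then we define
\[
\cP v(t)=\sum_{j=0}^{p-1}k^j\,\sB\,\sa^jv^{(j)}(t).
\]
Given a sequence of stage functions~$v^j$, let $\cQ_nv$ be the polynomial in~$t$
of degree at most~$p-1$ with $\cQ_nv(t_j)=v^j$ for $n-p<j\le n$. For a function
of~$t$ we take $v^j=v(t_j)$. The \emph{post-processed solution} is
\begin{equation}\label{eq: U sharp}
\Us(t)=\cP\cQ_nY(t)\quad\text{for $t\in I_n$ and $n\ge p$.}
\end{equation}
Thus, $\Us(t)$ is a combination of the stage values from $p$~steps, with scalar
weights that depend only on the method and on~$(t_n-t)/k$. For example, if $p=3$,
$M_j^n=\sB\,\sa^jY^n$ and $\nabla M^n=M^n-M^{n-1}$, then
\[
\Us(t_n)=M_0^n+(\nabla+\tfrac12\nabla^2)M_1^n+\nabla^2M_2^n.
\]

Inserting a smooth function~$u$ into one step of the method produces the defects
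\begin{equation}\label{eq: defects}
\begin{aligned}
\delta(t)&=u(t-k)+k\sa u'(t-k+\sC k)-u(t-k+\sC k),\\
\delta_0(t)&=u(t-k)+k\sB u'(t-k+\sC k)-u(t).
\end{aligned}
\end{equation}
In the next lemma the norm is that of any Banach space, and the suprema are taken
over~$\Sigma$ and the relevant $p$~steps.

\begin{lemma}\label{lem: filter}
For $t\in I_n$, the following estimates hold.
\begin{enumerate}
\item[(a)] $\|\cP\cQ_nv(t)\|\le C\sup\|v^j\|$.
\item[(b)] $\|\cP\cQ_nv(t)-\cP v(t)\|\le Ck^p\sup\|v^{(p)}\|$.
\item[(c)] If $v(t)=u(t-k+\sC k)$, then
$\|\cP v(t)-u(t)\|\le Ck^p\sup\|u^{(p)}\|$.
\item[(d)] $\|\cP\delta(t)\|\le Ck^p\sup\|u^{(p)}\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and~(b) follow by scaling from the usual bounds for a Lagrange
interpolant and its derivatives. By Taylor's theorem, (c) and~(d) will follow if
their left-hand sides vanish whenever $u$ is a polynomial of degree at
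most~$p-1$. For such a~$u$, we expand about~$t-k$ and use~\eqref{eq: order}:
\[
\cP v(t)=\sum_{j+l\le p-1}\frac{k^{j+l}}{l!}\,(\sB\,\sa^j\sC^l)\,u^{(j+l)}(t-k)
    =\sum_{i=0}^{p-1}\frac{i+1}{(i+1)!}\,k^iu^{(i)}(t-k)=u(t).
\]
Likewise, $\cP\delta(t)$ is a combination of the numbers
$\sB\,\sa^j(l\,\sa\sC^{l-1}-\sC^l)$ with $l\ge1$ and $j+l\le p-1$, and these are
zero by~\eqref{eq: order}.
\end{proof}

The following identity explains the choice of~$\cP$. It shows that, up to
order~$k^p$, the operator~$\cP$ converts the relation between stages and slopes
into exact differentiation. The differential equation plays no part in it.

\begin{lemma}\label{lem: identity}
Suppose that, for all~$t$ in an interval,
\[
X(t)=x(t-k)+k\sa H(t)+d(t)\quad\text{and}\quad
x(t)=x(t-k)+k\sB H(t)+d_0(t),
\]
where the functions are smooth and only $X$, $H$ and~$d$ depend on the stage.
Then
\[
(\cP X)'-\cP H=(\cP d)'+\frac{d_0}{k}+k^p\,\sB\,\sa^pH^{(p)}
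    -\frac{1}{k\,p!}\int_{t-k}^t(t-t')^px^{(p+1)}(t')\,\ud t'.
\]
\end{lemma}
\begin{proof}
Since $\sB\,\sa^j1=1/(j+1)!$ for $j\le p-1$, the first relation gives
\[
(\cP X)'=\sum_{j=0}^{p-1}\frac{k^j}{(j+1)!}\,x^{(j+1)}(t-k)
    +\sum_{j=1}^pk^j\,\sB\,\sa^jH^{(j)}+(\cP d)'.
\]
By Taylor's theorem and the second relation, the first sum equals $\sB H+d_0/k$
minus the integral term. The second sum equals
$\cP H-\sB H+k^p\sB\,\sa^pH^{(p)}$.
\end{proof}

\section{Behaviour of the error for linear problems}\label{sec: linear}

We now apply a method satisfying \eqref{eq: order} and~\eqref{eq: A0}
to~\eqref{eq: linear}, with $t_n=nk$. By the spectral theorem, it suffices to
study scalar problems in which $A$ is a number~$\lambda>0$, provided that the
constants do not depend on~$\lambda$. Put $\mu=k\lambda$ and $R=R(-\mu)$. Our
assumptions imply that, for some~$c_0\in(0,1]$,
\begin{equation}\label{eq: resolvent}
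\|(I+\mu\sa)^{-1}\|\le\frac{C}{1+\mu}\quad\text{and}\quad
|R|\le e^{-c_0\min(\mu,1)}.
\end{equation}
Throughout the section, $t\in I_n$ with~$n\ge p$.

\begin{lemma}\label{lem: homogeneous}
Let $h$ be the post-processed solution of $u'+\lambda u=0$ with~$u(0)=1$. Then
\[
\lambda^\beta|h(t)-e^{-\lambda t}|\le Ck^pt^{-p-\beta}
\quad\text{for $0\le\beta\le1$.}
\]
\end{lemma}
\begin{proof}
The stages are $Y^j=R^{j-1}(I+\mu\sa)^{-1}1$. Suppose first that~$\mu\ge1$. Then
\cref{lem: filter}(a) and~\eqref{eq: resolvent} give
\[
\lambda^\beta|h(t)|\le C\lambda^\beta\mu^{-1}e^{-c_0n}
    \le Ck^{-\beta}n^{-p-\beta}\le Ck^pt^{-p-\beta},
\]
and also
$\lambda^\beta e^{-\lambda t}\le k^p\lambda^{p+\beta}e^{-\lambda t}
\le Ck^pt^{-p-\beta}$.

If $\mu\le1$, then
$|R^{j-1}-e^{-(j-1)\mu}|\le Cj\mu^{p+1}e^{-c_0j\mu}\le C\mu^pe^{-c_0j\mu/2}$.
By parts (a) and~(b) of \cref{lem: filter},
\[
|h(t)-\cP v(t)|\le C\mu^pe^{-c_0\lambda t/2},\quad\text{where}\quad
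v(t)=e^{-\lambda(t-k)}(I+\mu\sa)^{-1}1.
\]
We expand in powers of~$\mu$ and use~\eqref{eq: order} to find
\[
\cP v(t)=e^{-\lambda t}e^\mu\sum_{j=0}^{p-1}(-\mu)^j\sB\,\sa^j(I+\mu\sa)^{-1}1
    =e^{-\lambda t}e^\mu\biggl(\sum_{i=0}^{p-1}\frac{(-\mu)^i}{i!}+O(\mu^p)\biggr)
    =e^{-\lambda t}\bigl(1+O(\mu^p)\bigr).
\]
The result follows because
$\lambda^{p+\beta}e^{-c_0\lambda t/2}\le Ct^{-p-\beta}$.
\end{proof}

\begin{lemma}\label{lem: harmonic}
If $\omega\in\mathbb{R}$, and if $u'+\lambda u=\lambda e^{i\omega t}$
with~$u(0)=0$, then
\[
|\Us(t)-u(t)|\le Ck^p(|\omega|^p+t^{-p}).
\]
\end{lemma}
\begin{proof}
The exact solution is $u=\eta_*(e^{i\omega t}-e^{-\lambda t})$ with
$\eta_*=\lambda/(i\omega+\lambda)$. Put $\xi=i\omega k$. The discrete equations
have the particular solution $y^j=x(t_j)$, $Y^j=X(t_j)$, where
$x(t)=\eta e^{i\omega t}$, $X(t)=\Xi e^{i\omega(t-k)}$ and
\[
(e^\xi-R)\eta=\mu\,\sB(I+\mu\sa)^{-1}\Pi e^{\xi\sC},\qquad
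\Xi=(I+\mu\sa)^{-1}(\eta+\mu\sa e^{\xi\sC}).
\]
Since $|e^\xi-R|\ge1-|R|$, the bounds~\eqref{eq: resolvent} show that $\eta$
and~$\Xi$ are bounded independently of $\lambda$, $\omega$ and~$k$. By linearity,
\begin{equation}\label{eq: three terms}
\Us-u=(\cP\cQ_nX-\eta_*e^{i\omega t})-\eta(h-e^{-\lambda t})
    -(\eta-\eta_*)e^{-\lambda t}.
\end{equation}

For the first term, apply \cref{lem: identity} with
$H(t)=\lambda e^{i\omega(t-k+\sC k)}-\lambda X(t)$ and~$d=d_0=0$. Together with
\cref{lem: filter}(c), this gives
\[
\bigl|(i\omega+\lambda)\cP X-\lambda e^{i\omega t}\bigr|
    \le Ck^p|\omega|^p(|\omega|+\lambda).
\]
We divide by~$|i\omega+\lambda|$ and use \cref{lem: filter}(b), to conclude that
the first term is at most~$Ck^p|\omega|^p$ in modulus. \cref{lem: homogeneous}
bounds the second term by~$Ck^pt^{-p}$.

For the third term, we claim that $|\eta-\eta_*|\le C\varrho^p$ with
$\varrho=|\xi|+\mu$. Only small~$\varrho$ needs attention. Put
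$\Delta=(e^\xi-e^{-\mu})/(\xi+\mu)=1+O(\varrho)$, and note that
$|\xi+\mu|\ge\varrho/\sqrt2$. By~\eqref{eq: order},
\[
\sB(I+\mu\sa)^{-1}\Pi e^{\xi\sC}
    =\sum_{j+l\le p-1}\frac{(-\mu)^j\xi^l}{(j+l+1)!}+O(\varrho^p)
    =\Delta+O(\varrho^p),
\]
and $e^\xi-R=(\xi+\mu)(\Delta+O(\varrho^p))$. Hence
$\eta=\eta_*(1+O(\varrho^p))$, as claimed. The third term
in~\eqref{eq: three terms} is therefore bounded by
$Ck^p(|\omega|+\lambda)^pe^{-\lambda t}\le Ck^p(|\omega|^p+t^{-p})$.
\end{proof}

We can now prove~\eqref{eq: main} for the linear problem. Both the equation and
the scheme are interpreted through the spectral decomposition of~$A$.

\begin{theorem}\label{thm: linear}
Let the method satisfy \eqref{eq: order} and~\eqref{eq: A0}, and let
$0\le\beta\le1$. For $t\in I_n$ and $p\le n\le N$, the post-processed solution
of~\eqref{eq: linear} satisfies
\[
\|A^\beta(\Us-u)(t)\|\le Ck^p\Bigl(t^{-p-\beta}\|u_0\|
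    +t^{-p}\|A^{\beta-1}f\|_{H^{p+1}((0,T);\LL)}\Bigr),
\]
where $C$ depends only on the method and on~$T$.
\end{theorem}
\begin{proof}
\cref{lem: homogeneous} bounds the contribution from~$u_0$. To deal with~$f$,
extend $g=A^{\beta-1}f$ to a function in~$H^{p+1}(\mathbb{R};\LL)$, and write
$g(t)=\int e^{i\omega t}\hat g(\omega)\,\ud\omega$. Let
$\epsilon(\lambda,\omega,t)$ denote the error in \cref{lem: harmonic}. The
contribution from~$f$ to $A^\beta(\Us-u)(t)$ is
$\int\epsilon(A,\omega,t)\hat g(\omega)\,\ud\omega$, and its norm is at most
\[
Ck^p\int_{-\infty}^\infty(|\omega|^p+t^{-p})\|\hat g(\omega)\|\,\ud\omega
    \le Ck^pt^{-p}\|g\|_{H^{p+1}(\mathbb{R};\LL)}.\qedhere
\]
\end{proof}

\begin{remark}
If $R(z)-e^z$ vanishes exactly to order~$p+1$, as it does for the DG method, then
the order in \cref{thm: linear} cannot be improved. Indeed, for $u'+u=0$ we have
$\Us(t_{2n})/\Us(t_n)=R(-k)^n$, which differs from~$e^{-t_n}$ by a term of exact
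order~$k^p$ when $t_n$ is fixed.
\end{remark}

\section{Behaviour of the error for nonlinear problems}\label{sec: nonlinear}

In this section the method satisfies \eqref{eq: alg stable}, $B(p)$, $C(q)$
and~$D(m)$, with
\[
p=q+m+1,\qquad q\ge1,\qquad0\le m\le q.
\]
We assume that \eqref{eq: IVP} has a solution
$u\in C([0,T];\HH)\cap C^\infty((0,T];\HH)$. On a tube
$\{(t,v):0\le t\le T,\ \|v-u(t)\|_1\le\rho_0\}$, the map~$F$ is assumed to
be~$C^\infty$ with values in~$\HH^*$, and each of its derivatives is assumed to be
bounded. The linearized operator $A(t)=F_v(t,u(t))$ must satisfy a G\aa rding
inequality,
\begin{equation}\label{eq: Garding}
\iprod{A(t)v,v}\ge\alpha_0\|v\|_1^2-\alpha_1\|v\|^2
\quad\text{with $\alpha_0>0$ and $\alpha_1\ge0$,}
\end{equation}
but it need not be self-adjoint. Near~$t=0$ we allow two possibilities.
\begin{enumerate}
\item[(i)] The solution belongs to $C^\infty([0,T];\HH)$. In this case we
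put~$\gamma=1$.
\item[(ii)] For some $\sigma\in(0,\tfrac12]$ and every $j\ge1$,
\[
\|u^{(j)}(t)\|_1+t^{-1/2}\|u^{(j)}(t)\|\le C_jt^{\sigma-j}.
\]
In this case we fix $\gamma\ge p/\sigma$. We also assume that $\sC>0$ on~$\Sigma$,
as for DG and Radau~IIA, and that $t_n\le Ct_{n-1}$ for~$n\ge2$.
\end{enumerate}
With $\vartheta(t)=t^{1-1/\gamma}$, the steps are related to a parameter~$k$ by
\begin{equation}\label{eq: mesh}
C^{-1}k\,t_n\le k_n\le Ck\,\vartheta(t_n)\quad\text{for $1\le n\le N$.}
\end{equation}
For instance, one may use uniform steps in case~(i). In case~(ii), one may use
the graded levels $t_n=(n/N_0)^\gamma T_0$ up to a time~$T_0$, followed by uniform
steps of length $k\approx1/N_0$. From now on $k$ is sufficiently small, and
constants are independent of $k$ and~$n$.

We call every step \emph{regular}, except for the first step in case~(ii). On a
regular step,
\begin{equation}\label{eq: scaled u}
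k_n^j\|u^{(j)}\|_1\le Ck^j\quad\text{for $1\le j\le p$,}\qquad
k_n^p\|u^{(p+1)}\|\le Ck^pt_n^{-1/2}.
\end{equation}
The chain rule shows that $\|A^{(j)}(t)\|\le C\vartheta(t)^{-j}$ for $j\le p$, in
the norm of operators from~$\HH$ to~$\HH^*$.

Let $\delta^n$ and~$\delta_0^n$ be the defects~\eqref{eq: defects} with $t=t_n$ and
with $k_n$ in place of~$k$. They satisfy
\begin{equation}\label{eq: defect bounds}
\sup_\Sigma\|\delta^n\|_1\le Ck^{q+1}\quad\text{and}\quad
\|\delta_0^n\|\le Ck^pk_nt_n^{-1/2}.
\end{equation}
On a regular step, this follows from $C(q)$, $B(p)$ and~\eqref{eq: scaled u}. On
the first step in case~(ii), we have $k_1\le Ck^\gamma$ and estimate the terms
in~\eqref{eq: defects} directly, obtaining
\begin{equation}\label{eq: first step}
\sup_\Sigma\|\delta^1\|_1\le Ck_1^\sigma\le Ck^p\quad\text{and}\quad
\|\delta_0^1\|\le Ck_1^{\sigma+1/2}\le Ck^pk_1^{1/2}.
\end{equation}

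Put $A^n=A(t_{n-1}+\sC k_n)$, and consider the linear recurrence
\begin{equation}\label{eq: error eq}
E^n=e^{n-1}+k_n\sa G^n+\delta^n,\qquad e^n=e^{n-1}+k_n\sB G^n+\delta_0^n,\qquad
G^n=-A^nE^n+g^n,
\end{equation}
with~$e^0=0$. For stage functions we write $|X|_j^2=\sB(\|X\|_j^2)$. The next lemma
is an energy estimate of the kind used by Lubich and
Ostermann~\cite{LubichOstermann1995}. It holds for arbitrary data $\delta^n$,
$\delta_0^n$ and~$g^n$.

\begin{lemma}\label{lem: stability}
The recurrence~\eqref{eq: error eq} has a unique solution, and
\[
\|e^n\|^2+\sum_{j=1}^nk_j|E^j|_1^2
    \le C\sum_{j=1}^nk_j\bigl(|\delta^j|_1^2+|g^j|_{-1}^2\bigr)
    +C\biggl(\sum_{j=1}^n\|\delta_0^j\|\biggr)^2.
\]
\end{lemma}
\begin{proof}
We omit the index~$n$ from the stage functions. Since
$k_n\sa G=E-\delta-e^{n-1}$, the function~$\Pi G$ has values in~$\LL$. Expand
$\|e^{n-1}+k_n\sB G\|^2$, substitute $e^{n-1}=E-\delta-k_n\sa G$ in the cross term,
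and use~\eqref{eq: alg stable}. As $E-\delta=\Pi(E-\delta)$, the result is
\[
\|e^n-\delta_0^n\|^2\le\|e^{n-1}\|^2+2k_n\sB\iprod{G,E-\delta}.
\]
By~\eqref{eq: Garding},
\[
2\sB\iprod{G,E-\delta}\le-\alpha_0|E|_1^2+2\alpha_1|E|_0^2
    +C\bigl(|\delta|_1^2+|g|_{-1}^2\bigr).
\]
Pairing the first equation in~\eqref{eq: error eq} with~$E$ gives
$|E|_0^2\le C(\|e^{n-1}\|^2+|\delta|_1^2+k_n|E|_1^2+k_n|g|_{-1}^2)$. Therefore,
\begin{equation}\label{eq: one step}
\|e^n-\delta_0^n\|^2+\tfrac12\alpha_0k_n|E|_1^2
    \le(1+Ck_n)\|e^{n-1}\|^2+Ck_n\bigl(|\delta|_1^2+|g|_{-1}^2\bigr).
\end{equation}
Since $\|e^n\|^2\le\|e^n-\delta_0^n\|^2+2\|e^n\|\,\|\delta_0^n\|$, the estimate
follows by summation and Gronwall's inequality.

Each step requires the inversion of $\sa^{-1}+k_n\Pi A^n$, from $\cS\otimes\HH$
to~$\cS\otimes\HH^*$. If $A^n$ is replaced by the Riesz map of~$\HH$, then the
Lax--Milgram lemma applies because $\sB(X\,\sa^{-1}X)\ge0$. The
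bound~\eqref{eq: one step} holds uniformly along the segment joining these two
operators, so the method of continuity completes the proof.
\end{proof}

From now on, $E^n$, $e^n$ and~$G^n$ denote the solution of~\eqref{eq: error eq}
with the defects of~$u$ and with~$g^n=0$. This \emph{linearized error} agrees with
the true error to the order that we need.

\begin{lemma}\label{lem: linearize}
We have
\begin{equation}\label{eq: basic}
\|e^n\|^2+\sum_{j=1}^nk_j|E^j|_1^2\le Ck^{2q+2}t_n\quad\text{and}\quad
\sup_\Sigma\|E^n\|_1\le Ck^{q+1/2}.
\end{equation}
There is a $\rho>0$ such that \eqref{eq: scheme} has exactly one solution whose
stages lie within a distance~$\rho$ of~$u(t_{n-1}+\sC k_n)$ in~$\HH$. This solution
satisfies
\begin{equation}\label{eq: linearized}
\sup_\Sigma\|Y^n-u(t_{n-1}+\sC k_n)-E^n\|_1\le Ck^p.
\end{equation}
\end{lemma}
\begin{proof}
The first bound in~\eqref{eq: basic} follows from \cref{lem: stability}
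and~\eqref{eq: defect bounds}, because $p\ge q+1$ and
$\sum_{j\le n}k_jt_j^{-1/2}\le2t_n^{1/2}$. The second bound follows because
$t_n/k_n\le C/k$ and $E^n-\delta^n\in\cS\otimes\HH$, where all norms on~$\cS$ are
equivalent.

Let $\mathcal{N}(t,v)=F(t,u(t)+v)-F(t,u(t))-A(t)v$. The true stage error
$\hat E^n=Y^n-u(t_{n-1}+\sC k_n)$ must solve~\eqref{eq: error eq} with
$g^n=-\mathcal{N}(t_{n-1}+\sC k_n,\hat E^n)$. Compose~$\mathcal{N}(t,\cdot)$ with the
radial retraction onto the ball $\|v\|_1\le\rho$. The composed map vanishes
at~$v=0$ and has a global Lipschitz constant~$C\rho$. For small~$\rho$,
\cref{lem: stability} and the contraction principle give a unique solution of the
modified problem. After absorbing the terms in~$g^n$, we see that this solution
also satisfies~\eqref{eq: basic}. The retraction is thus inactive for small~$k$,
which proves existence and uniqueness.

Moreover, $|g^n|_{-1}\le Ck^{q+1/2}|\hat E^n|_1$. Applying \cref{lem: stability}
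to~$\hat E-E$ gives
\[
k_n|\hat E^n-E^n|_1^2\le Ck^{4q+3}t_n.
\]
Since $\hat E^n-E^n\in\cS\otimes\HH$ and $p\le2q+1$, we
obtain~\eqref{eq: linearized}.
\end{proof}

Although $E^n$ is in general only of order~$k^{q+1}$, its weighted averages in time
are of order~$k^p$. The proof uses the adjoint of a Runge--Kutta method, for which
see~\cite{SanzSerna2016}.

\begin{theorem}\label{thm: weak}
If $\phi$ is a smooth $\HH^*$-valued function with compact support in~$(t_1,T)$,
then
\[
\biggl|\sum_{n=1}^Nk_n\sB\iprod{E^n,\phi(t_{n-1}+\sC k_n)}\biggr|
    \le Ck^p\|\phi\|_{H^{m+2}((0,T);\HH^*)}.
\]
\end{theorem}
\begin{proof}
Assume that $\phi$ has norm~$1$, and let $z$ solve $-z'+A(t)^*z=\phi$
with~$z(T)=0$. Then $z$ vanishes near~$T$ and is smooth on~$(0,T]$, and also
at~$t=0$ in case~(i). Differentiate the equation $j$~times, pair it with
$\vartheta^{2j}e^{2\alpha_1t}z^{(j)}$ and integrate over~$(t,T)$. The weight is
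nondecreasing, so its derivative contributes with a favourable sign. Since
$m+2\le p$, induction on~$j$ gives
\[
\sup_{0<t\le T}\|z(t)\|\le C\quad\text{and}\quad
\int_0^T\vartheta^{2j}\|z^{(j)}\|_1^2\,\ud t\le C\quad\text{for $0\le j\le m+2$.}
\]
We apply the Sobolev inequality on~$(0,T)$ in case~(i), and on~$(t,2t)$ in
case~(ii), with $z$ extended by zero. Using also the equation for~$z$, we find that
on a regular step
\begin{equation}\label{eq: dual reg}
\|z^{(j)}\|_1+\|z^{(j+1)}\|_{-1}\le Ct_n^{-1/2}\vartheta(t_n)^{-j}
\quad\text{for $0\le j\le m+1$.}
\end{equation}

Fix a regular step. Let $\sa^*$ be the adjoint of~$\sa$ for the inner
product~$\sB(vw)$. Put $Z=z(t_{n-1}+\sC k_n)$, $\dot Z=z'(t_{n-1}+\sC k_n)$ and
\[
\zeta=Z-z(t_n)+k_n\sa^*\dot Z,\qquad\zeta_0=z(t_n)-z(t_{n-1})-k_n\sB\dot Z.
\]
By $D(m)$ and~$B(p)$, these defects vanish when $z$ is a polynomial of degree at
most~$m$. Hence
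\[
|\zeta|_1\le Ck^{m+1}t_n^{-1/2}\quad\text{and}\quad
\|\zeta_0\|\le Ck^mk_nt_n^{-1/2}\vartheta(t_n)^{-1}.
\]
Now write
\begin{align*}
\iprod{e^n,z(t_n)}-\iprod{e^{n-1},z(t_{n-1})}
&=k_n\sB\iprod{G^n,z(t_n)}+k_n\sB\iprod{e^{n-1},\dot Z}\\
&\qquad{}+\iprod{\delta_0^n,z(t_n)}+\iprod{e^{n-1},\zeta_0}.
\end{align*}
In the first two terms on the right, substitute $z(t_n)=Z+k_n\sa^*\dot Z-\zeta$ and
$e^{n-1}=E^n-k_n\sa G^n-\delta^n$. The terms containing~$k_n^2$ cancel, and
$\iprod{G^n,Z}+\iprod{E^n,\dot Z}=-\iprod{E^n,\phi}$. Thus,
\begin{multline}\label{eq: duality}
k_n\sB\iprod{E^n,\phi(t_{n-1}+\sC k_n)}
    +\iprod{e^n,z(t_n)}-\iprod{e^{n-1},z(t_{n-1})}\\
    =-k_n\sB\iprod{G^n,\zeta}+\iprod{\delta_0^n,z(t_n)}+\iprod{e^{n-1},\zeta_0}
    -k_n\sB\iprod{\delta^n,\dot Z}.
\end{multline}
By \eqref{eq: defect bounds} and~\eqref{eq: basic}, the first three terms on the
right are bounded by
\begin{equation}\label{eq: local bound}
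Ck^pk_n\bigl(t_n^{-1/2}+\vartheta(t_n)^{-1}\bigr).
\end{equation}

For the last term we expand
\[
\dot Z=\sum_{j=0}^{m-1}\frac{(\sC k_n)^j}{j!}\,z^{(j+1)}(t_{n-1})+\mathcal{R},
\quad\text{where}\quad|\mathcal{R}|_{-1}\le Ck^mt_n^{-1/2}.
\]
The contribution from~$\mathcal{R}$ is bounded by~\eqref{eq: local bound} because
$q+1+m=p$. For $j<m$, put $V(\tau)=(1-\tau^{j+1})u(t_{n-1}+\tau k_n)$. The
condition~$D(m)$ gives
\[
(j+1)\,\sB(\sC^j\delta^n)=\sB V'(\sC)-\int_0^1V'(\tau)\,\ud\tau.
\]
By~$B(p)$, this vanishes when $u$ is a polynomial of degree at most~$p-j-1$. So
\eqref{eq: scaled u} gives $\|\sB(\sC^j\delta^n)\|_1\le Ck^{p-j}$. In view
of~\eqref{eq: dual reg}, the last term in~\eqref{eq: duality} is also bounded
by~\eqref{eq: local bound}.

We sum over the regular steps. The bounds~\eqref{eq: local bound} add up
to~$O(k^p)$, since $t^{-1/2}$ and~$\vartheta^{-1}$ are integrable and
nonincreasing. The only remaining term is $\iprod{e^1,z(t_1)}$, in case~(ii). It
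is~$O(k^p)$ by~\eqref{eq: first step} and \cref{lem: stability}.
\end{proof}

For the rest of this section we fix $T_0\in(0,T)$ and assume that
\begin{equation}\label{eq: window}
k_n=k\quad\text{whenever $t_n>T_0$.}
\end{equation}
Let $\partial v^n=(v^n-v^{n-1})/k$. The next lemma shows that the linearized error
changes slowly from one step to the next, however it may vary within a step.

\begin{lemma}\label{lem: slow}
For each $j\ge0$ and each $T'\in(T_0,T)$,
\[
\sup_\Sigma\|\partial^jE^n\|_1+\|\partial^je^n\|_1
    +\sup_\Sigma\|\partial^jG^n\|_{-1}\le Ck^{q+1}\quad\text{for $t_n\ge T'$.}
\]
\end{lemma}
\begin{proof}
The derivatives of the defects~\eqref{eq: defects} are the defects of the
derivatives of~$u$. So, for~$t_n\ge T'$ and every~$j$, we have
$\partial^j\delta^n=O(k^{q+1})$ and $\partial^j\delta_0^n=O(k^{p+1})$ in~$\HH$. Also,
\begin{equation}\label{eq: Leibniz}
\partial^jG^n=-A^n\partial^jE^n
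    -\sum_{i=1}^j\binom{j}{i}(\partial^iA^n)\,\partial^{j-i}E^{n-i},
\end{equation}
and the operators $\partial^iA^n$ are uniformly bounded. We prove by induction
on~$j$ that, for every $T'>T_0$,
\begin{equation}\label{eq: l2 differences}
\sum_{t_n\ge T'}k|\partial^jE^n|_1^2\le Ck^{2q+2}.
\end{equation}

The case $j=0$ is contained in~\eqref{eq: basic}. Let $j\ge1$, and choose a smooth
function~$\chi$ that vanishes for $t\le(T_0+T')/2$ and equals~$1$ for~$t\ge T'$. Put
$\chi_n=\chi(t_n)$. Since $\sB\sa^{-1}1=1$, the sequences $\chi_n\partial^jE^n$
and~$\chi_n\partial^je^n$ solve~\eqref{eq: error eq} with the defects
$\chi_n\partial^j\delta^n$ and~$\chi_n\partial^j\delta_0^n$, and with
\[
g^n=(\partial\chi_n)(\sa^{-1}1)\,\partial^je^{n-1}
    -\chi_n\sum_{i=1}^j\binom{j}{i}(\partial^iA^n)\,\partial^{j-i}E^{n-i}.
\]
Here, $\partial^je^n=\sB\,\partial^{j-1}G^n+k^{-1}\partial^{j-1}\delta_0^n$. The
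induction hypothesis and~\eqref{eq: Leibniz} therefore give
$\sum_nk|g^n|_{-1}^2\le Ck^{2q+2}$, and \cref{lem: stability}
yields~\eqref{eq: l2 differences}.

By the discrete Sobolev inequality, \eqref{eq: l2 differences} for $j$ and~$j+1$
implies $|\partial^jE^n|_1\le Ck^{q+1}$. We may pass to the supremum over~$\Sigma$
because $\partial^j(E^n-\delta^n)\in\cS\otimes\HH$. The other two bounds follow
from~\eqref{eq: Leibniz} and from $e^n=\sB\sa^{-1}(E^n-\delta^n)+\delta_0^n$.
\end{proof}

We will need the continuous version of this argument. If $v'+Av=g$ on an
interval~$J$ with closure in~$(0,T)$, and if $J'$ is a compact interval in the
interior of~$J$, then
\begin{equation}\label{eq: interior}
\|v\|_{H^j(J';\HH)}\le C\bigl(\|v\|_{L_2(J;\HH^*)}+\|g\|_{H^j(J;\HH^*)}\bigr).
\end{equation}
This follows by the same induction, with the energy estimate applied
to~$\chi v^{(j)}$. By reversing time, it holds for the adjoint equation as well.

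To turn sequences into smooth functions, choose $\varphi\in C_c^\infty(\mathbb{R})$
so that
\[
\cI v(t)=\sum_nv^n\varphi\bigl((t-t_n)/k\bigr)
\]
interpolates~$v^n$ at~$t_n$ and reproduces polynomials of degree at most~$p+1$. Such
a~$\varphi$ is obtained by blending local Lagrange interpolants with a smooth
partition of unity. Subtracting a local polynomial shows that, for $j\le p+2$,
\begin{equation}\label{eq: interpolation}
\|(\cI v)^{(j)}\|\le C\max\|\partial^jv^n\|\quad\text{and}\quad
\|(\cI v-v)^{(j)}\|\le Ck^{p+2-j}\sup\|v^{(p+2)}\|.
\end{equation}
The right-hand sides involve only times within~$O(k)$ of the point of evaluation,
and in the second bound $v^n=v(t_n)$. We define the \emph{error profile}
$\cE=\cI E$. Its value at~$t$ represents stage errors at the times $t-k+\sC k$. To
average all stages at the same time~$t$, we therefore put
\[
\bar v(t)=\sB\bigl[v(t+k-\sC k)\bigr].
\]
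For the DG method, this means $\bar v(t)=\int_0^1v(t+k-\tau k,\tau)\,\ud\tau$.

\begin{theorem}\label{thm: profile}
Assume~\eqref{eq: window}, and let $T_0<T_1<T_2<T$. For $t$ and~$t_n$
in~$[T_1,T_2]$, the following estimates hold in~$\HH$, uniformly on~$\Sigma$:
\begin{align}
Y^n-u(t_{n-1}+\sC k)&=\cE(t_n)+O(k^p),\label{eq: profile 1}\\
\cE^{(j)}(t)&=O(k^{q+1})\quad\text{for $0\le j\le p+2$,}\label{eq: profile 2}\\
\bar\cE(t)=O(k^p)\quad&\text{and}\quad\cP\cE(t)=O(k^p).\label{eq: profile 3}
\end{align}
\end{theorem}
\begin{proof}
\cref{lem: linearize} gives~\eqref{eq: profile 1}. \cref{lem: slow}
and~\eqref{eq: interpolation} give~\eqref{eq: profile 2}, as well as the same bounds
for $\cI e$ in~$\HH$ and for $\cG=\cI G$ in~$\HH^*$. It remains to estimate
$w=\cP\cE$ and~$\bar\cE$. We write $O_1(k^p)$ for a function that, together with its
first derivative, is~$O(k^p)$ on compact subintervals of~$(T_0,T)$.

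We first show that $w$ nearly solves the linearized differential equation. By
Taylor's theorem and~\eqref{eq: baj}, the expansions of $\cP v$ and~$\bar v$ agree
up to and including the terms in~$k^mv^{(m)}$. Since $m+1+q+1>p$,
\begin{equation}\label{eq: P vs mean}
w=\bar\cE+O_1(k^p)\quad\text{in $\HH$,}\qquad
\cP\cG=\bar\cG+O_1(k^p)\quad\text{in $\HH^*$.}
\end{equation}
The function~$\cG$ is the interpolant of $-A(t-k+\sC k)\cE(t)$, so
\eqref{eq: interpolation} gives
\[
\bar\cG(t)=-A(t)\bar\cE(t)+O_1(k^p).
\]
Because $\cI$ commutes with translation by~$k$, \cref{lem: identity} applies with
$X=\cE$, $x=\cI e$, $H=\cG$, $d=\cI\delta$ and $d_0=\cI\delta_0$. Every term on the
right-hand side of that lemma is~$O_1(k^p)$. For $(\cP\cI\delta)'$, this follows
from~\eqref{eq: interpolation} and from \cref{lem: filter}(d), applied to $u'$
and~$u''$. For $k^{-1}\cI\delta_0$, it follows from
$\partial^j\delta_0^n=O(k^{p+1})$. The other two terms carry an explicit
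factor~$k^p$. Hence $w'=\cP\cG+O_1(k^p)$, and so
\begin{equation}\label{eq: residual}
w'+A(t)w=O_1(k^p)\quad\text{in $\HH^*$.}
\end{equation}

Next, let $\phi$ be a smooth $\HH^*$-valued function supported in a fixed compact
subinterval of~$(T_0,T)$. The sum in \cref{thm: weak} is the trapezoidal rule
for the compactly supported function $\sB\iprod{\cE(t),\phi(t-k+\sC k)}$, whose
integral is $\int\iprod{\bar\cE,\phi}\,\ud t$. By~\eqref{eq: profile 2}, the
quadrature error is at most $Ck^{p+2}\|\phi\|_{C^{p+2}}$. Combining \cref{thm: weak}
with~\eqref{eq: P vs mean}, we obtain
\begin{equation}\label{eq: weak w}
\biggl|\int\iprod{w,\phi}\,\ud t\biggr|\le Ck^p\|\phi\|_{C^{p+2}([0,T];\HH^*)}.
\end{equation}

Finally, choose $T_0<T_a<T_b<T_c<T_1$ and $T_2<T_d<T$, and a smooth function~$\chi$
that vanishes for $t\le T_a$ and equals~$1$ for~$t\ge T_b$. Given
$t_*\in[T_c,T_d]$ and a unit vector~$\psi_*\in\LL$, let $\psi$ solve
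$-\psi'+A^*\psi=0$ on~$(T_0,t_*)$ with $\psi(t_*)=\psi_*$. Then
\[
\iprod{w(t_*),\psi_*}=\int_{T_a}^{t_*}\chi\iprod{w'+Aw,\psi}\,\ud t
    +\int_{T_a}^{T_b}\iprod{w,\chi'\psi}\,\ud t.
\]
The energy estimate bounds $\psi$ in~$L_2((T_0,t_*);\HH)$, so the first integral
is~$O(k^p)$ by~\eqref{eq: residual}. By~\eqref{eq: interior}, each derivative
of~$\chi'\psi$ is bounded independently of $t_*$ and~$\psi_*$, so the second integral
is~$O(k^p)$ by~\eqref{eq: weak w}. Thus $\|w\|\le Ck^p$ on~$[T_c,T_d]$. Now
\eqref{eq: residual} and~\eqref{eq: interior}, with~$j=1$, give $\|w\|_1\le Ck^p$
on~$[T_1,T_2]$. The bound for~$\bar\cE$ follows from~\eqref{eq: P vs mean}.
\end{proof}

The nonlinear case of~\eqref{eq: main} is now a short step away.

\begin{theorem}\label{thm: nonlinear}
Let the method, the problem and the steps satisfy the assumptions stated at the
start of this section, and assume~\eqref{eq: window}. If $T_0<T_1<T_2<T$ and $k$ is
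sufficiently small, then
\[
\|\Us(t)-u(t)\|_1\le Ck^p\quad\text{for $T_1\le t\le T_2$.}
\]
In particular, the order is $2r-1$ for the DG method with~$r\ge2$.
\end{theorem}
\begin{proof}
Put $v(t)=u(t-k+\sC k)$, and apply \cref{thm: profile} on a slightly larger
interval. By~\eqref{eq: profile 1}, $Y^j=v(t_j)+\cE(t_j)+O(k^p)$. Parts (a)--(c) of
\cref{lem: filter} and~\eqref{eq: profile 2} then give
\[
\Us=\cP v+\cP\cE+O(k^p)=u+\cP\cE+O(k^p),
\]
and $\cP\cE=O(k^p)$ by~\eqref{eq: profile 3}.
\end{proof}

\begin{remark}
Neither the scheme nor the post-processing looks ahead in time. The
condition~$T_2<T$ therefore asks only that the exact solution continue a little
beyond the last time of interest.
\end{remark}

\section{Practical consequences}\label{sec: consequences}

An immediate consequence of Theorems \ref{thm: linear} and~\ref{thm: nonlinear} is
a computable estimate for the error of the original method. For DG time stepping,
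\[
U(t)-u(t)=U(t)-\Us(t)+O(k^{2r-1}).
\]
The corresponding estimate based on the jumps of~$U$ has a remainder of
order~$k^{r+1}$~\cite[Section~5]{McLeanMustapha2023}. In the same way,
$y^n-\Us(t_n)$ gives the nodal error up to~$O(k^p)$, and so measures the effect of
order reduction.

\cref{thm: weak} did not use~\eqref{eq: window}. We can therefore handle irregular
steps by averaging over a window that contains many of them.

\begin{corollary}\label{cor: irregular}
Make the assumptions stated at the start of \cref{sec: nonlinear}, but
not~\eqref{eq: window}. Given $\epsilon\in(0,1)$, put $H=k^{\epsilon/(p+2)}$ and choose
an integer $\nu\ge p(p+2)/\epsilon$. Let $K\in C_c^\infty(-1,0)$ satisfy
$\int K\,\ud x=1$ and $\int x^jK\,\ud x=0$ for $1\le j<\nu$. Put $K_H(x)=K(x/H)/H$ and
\[
U^\flat(t)=\sum_{n=1}^Nk_n\sB\bigl[K_H(t_{n-1}+\sC k_n-t)\,Y^n\bigr].
\]
If $T_1>0$ and $k$ is sufficiently small, then
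$\|U^\flat(t)-u(t)\|_1\le Ck^{p-\epsilon}$ for $T_1\le t\le T$.
\end{corollary}
\begin{proof}
By~\eqref{eq: linearized}, we may replace $Y^n$ with $u(t_{n-1}+\sC k_n)+E^n$ at a
cost of~$O(k^p)$. By~$B(p)$, the sum involving~$u$ equals
$\int K_H(t'-t)u(t')\,\ud t'+O(k^pH^{-p})$, and this integral is $u(t)+O(H^\nu)$. For
the sum involving~$E^n$, apply \cref{thm: weak} with $\phi(t')=K_H(t'-t)g$, where
$\|g\|_{-1}=1$. This bounds the norm of the sum in~$\HH$ by~$Ck^pH^{-m-5/2}$. The
total error is thus at most $C(H^\nu+k^pH^{-p-2})\le Ck^{p-\epsilon}$.
\end{proof}

\begin{example}\label{ex: heat}
McLean and Mustapha~\cite[Section~6.2]{McLeanMustapha2023} solved the heat equation
on~$(0,2)$ with $u_0=x(2-x)$ and $f=(1+t)e^{-t}$, using uniform steps and~$r=3$.
\cref{thm: linear} with~$\beta=1$ shows that $\Us$ has an error of order~$k^5$
for $T/4\le t\le T$, in the $H^2$-norm and hence in the maximum norm. Their
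reconstruction has order~$4$. The theorem also covers time-dependent Dirichlet data,
imposed on the stages without any correction. In that case $f=Ag$, where $g(t)$ is
the harmonic extension of the boundary data, and we take~$\beta=0$.
\end{example}

\begin{example}\label{ex: quasilinear}
Let $\Omega\subset\mathbb{R}^d$ be a bounded domain that is smooth or convex, with
$d\le3$. Consider
\[
u_t=\nabla\cdot\bigl(\kappa(x,t,u)\nabla u\bigr)+f(x,t,u)\quad\text{in $\Omega$,}
\quad\text{with $u=0$ on $\partial\Omega$,}
\]
where $\kappa>0$ and~$f$ are smooth. Take $\HH=H^2(\Omega)\cap H_0^1(\Omega)$,
$\LL=H_0^1(\Omega)$ and $\HH^*=L_2(\Omega)$, with the pairing
$\iprod{g,v}=-\int_\Omega g\,\nabla^2v\,\ud x$. The map~$F$ is smooth because $\HH$ is
imbedded in $C(\overline\Omega)$ and in~$W^{1,6}(\Omega)$. Furthermore,
\[
\|A(t)v+\kappa\nabla^2v\|_{L_2}\le C\bigl(\|v\|_{L_\infty}+\|\nabla v\|_{L_3}\bigr),
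\]
and \eqref{eq: Garding} follows by interpolation. If $u$ is smooth in time with values
in~$\HH$, then \cref{thm: nonlinear} gives order~$p$ in the maximum norm, up to the
boundary. No condition is imposed on $f$ or on~$\nabla^2u$ along~$\partial\Omega$.
\end{example}

\begin{example}\label{ex: NS}
For the Navier--Stokes equations in a bounded domain of dimension two or three, with
no-slip boundary conditions and a forcing term that is smooth in time, let $\LL$
and~$\HH$ be the usual spaces of divergence-free fields in $L_2$ and~$H_0^1$. The
convection term is a bounded bilinear map from $\HH\times\HH$ to~$\HH^*$, so $F$ is
smooth. The inequality~\eqref{eq: Garding} holds because
\[
\biggl|\int_\Omega(v\cdot\nabla u)\cdot v\,\ud x\biggr|
    \le\|\nabla u\|_{L_2}\|v\|_{L_4}^2\le C\|v\|^{1/2}\|v\|_1^{3/2}.
\]
Hence, for any solution with the regularity (i) or~(ii) of \cref{sec: nonlinear}, the
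post-processed DG velocity converges with order~$2r-1$ in~$H^1$ at positive times, on
the meshes described there. The same is true for the $r$-stage Radau~IIA method.
\end{example}

\end{document}
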